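\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\bas}{\mathrm{bas}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{Coro}[equation]{Corollary}
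\theoremstyle{definition}
\newtheorem{numberedparagraph}[equation]{}

\title[Algebraicity of $p$-adic automorphic functions]{Algebraicity of $p$-adic automorphic functions on Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,X)$ be a Shimura datum of Hodge type and $p>2$ a prime of hyperspecial level. The formal completion of the integral model along its basic locus is a union of quotients of a Rapoport--Zink space by $p$-arithmetic groups. Suppose that the adjoint group of the $p$-adic group acting on this space has no anisotropic factor. We prove that every invariant meromorphic function on the Rapoport--Zink space is a rational function on the Shimura variety, both modulo $p$ and on the rigid generic fibre at any level. Likewise, every invariant section of an automorphic vector bundle is algebraic. In particular, the minimal compactification of the integral model is the $\Proj$ of a ring of $p$-adic automorphic forms, as in the theorem of Cherednik and Drinfeld. The result applies to all Siegel modular varieties of genus at least two. It fails when the adjoint group is anisotropic.
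\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results and outline}
Let $(G,X)$ be a Shimura datum of Hodge type with $d=\dim X\geq1$, and let $K=K_pK^p$ be a sufficiently small level which is hyperspecial at a prime $p>2$. Put $k=\overline{\F}_p$ and $W=W(k)$. We write $\sS$ for the integral canonical model over $W$, $S$ for its special fibre, and $S^{\bas}\subset S$ for the basic locus. A hat denotes completion along $S^{\bas}$. By the uniformization theorem \cite{RZ,Kim,HP}, each connected component of $\widehat{\sS}$ has the form
\[\Gamma\backslash\M^0.\]
Here $\M^0$ is a component of a Rapoport--Zink space $\M$, and $\Gamma$ is a $p$-arithmetic group which acts through the group $J(\Q_p)$ of self-quasi-isogenies.

For a Shimura curve at a prime dividing the discriminant, the corresponding quotient is the whole curve \cite{Drinfeld}. The function field of the curve is then a field of $p$-adic automorphic functions, just as it is a field of complex automorphic functions. At a hyperspecial prime the situation is different, because $S^{\bas}$ is nowhere dense in $S$. In the Siegel case it has dimension $\lfloor g^2/4\rfloor$, whereas $d=g(g+1)/2$. Nevertheless one can ask whether the function-theoretic form of $p$-adic uniformization survives: \emph{is every $\Gamma$-invariant meromorphic function on $\M^0$ algebraic?} For modular curves the answer is no, since $\Gamma$ is trivial and $\M^0$ is a disc. We show that the answer is yes under the following condition.
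\begin{equation}\label{J}
\text{No $\Q_p$-simple factor of $J^{\ad}$ is anisotropic.}
\end{equation}

We write $\sK(\cdot)$ for the ring of meromorphic functions on a formal scheme (see \ref{G3-def}). Let $C$ be a completed algebraic closure of $W[1/p]$. If $K'\subset K$ is open and $V$ is a connected component of $\Sh_{K'}(G,X)_C$, then $V^{\bas}$ denotes the rigid open subspace of points which specialize into $S^{\bas}$.

\begin{theorem}\label{main}
Assume \eqref{J}.
\begin{enumerate}
\item For each connected component $S^+$ of $S$, we have $\sK(\widehat{S^+})=k(S^+)$. That is, the basic locus is G3 in the sense of Hironaka and Matsumura. Moreover $H^0(S,\E)=H^0(\widehat S,\E)$ for every vector bundle $\E$ on $S$.
\item For all $K'$ and $V$ as above, every meromorphic function on $V^{\bas}$ is the restriction of a unique rational function on $V$. Moreover $H^0(V,\E)=H^0(V^{\bas},\E)$ for every algebraic vector bundle $\E$ on $V$.
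\item $H^0(\sS,\E)=H^0(\widehat{\sS},\E)$ for every vector bundle $\E$ on $\sS$.
\end{enumerate}
\end{theorem}

In (2) the level at $p$ may be arbitrarily deep, and no boundedness, overconvergence or slope condition is imposed.

Anisotropic simple groups over $\Q_p$ come from division algebras. Hence \eqref{J} can fail only at a factor $\Res_{F/\Q_p}\PGL_n$ of $G^{\ad}_{\Q_p}$. If that factor has signatures $(r_i,n-r_i)$, it fails there exactly when $\sum_i r_i$ is prime to $n$. Thus the theorem applies to Siegel modular varieties of genus $g\geq2$, to spinor Shimura varieties of signature $(n,2)$ with $n\geq3$, and to unitary groups in at least three variables over an imaginary quadratic field in which $p$ is inert. It also applies to Hilbert modular varieties when all the residue degrees above $p$ are even.

In particular, the whole integral model can be recovered from the uniformization of its basic locus. Let $\omega$ be the Hodge line bundle, and let $I$ be the inner form of $G$ which occurs in the uniformization theorem (see \ref{unif}).

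\begin{Coro}\label{proj}
Assume \eqref{J}. The minimal compactification of $\sS$ is
\[\sS^{\mn}=\Proj\ \bigoplus_{n\geq0}H^0\big(\M\times G(\A_f^p)/K^p,\ \omega^{n}\big)^{I(\Q)}.\]
\end{Coro}

The proof rests on a Noether normalization which straightens out the Ekedahl--Oort stratification. Let $\Lambda_j\subset\PP^d$ be the linear subspace $x_{j+1}=\dots=x_d=0$.

\begin{prop}\label{key}
There is a finite morphism $\Phi:\sS^{\mn}\to\PP^d_W$ such that, for each $j$, the set $\Phi^{-1}(\Lambda_j)\cap S$ is the union of the Ekedahl--Oort strata of dimension at most $j$. If \eqref{J} holds, the special fibre of $\Phi^{-1}(\Lambda_1)$ is contained in $S^{\bas}$.
\end{prop}

Thus the basic locus, and also its tube in characteristic zero, contains the full preimage of a line. A meromorphic function defined near such a curve is rational, by the theorems of Hironaka and Matsumura \cite{HM}. The same argument gives two further statements in characteristic $p$.

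\begin{theorem}\label{further}
Assume \eqref{J}.
\begin{enumerate}
\item Let $T\subset S^{\mn}$ be the closure of an irreducible component of an Ekedahl--Oort stratum of positive dimension. The points of $T\cap S$ which lie in strata of dimension at most one form a connected complete curve in $S^{\bas}$, and this curve is G3 in $T$.
\item Every morphism from $\widehat S$ to a quasi-projective $k$-scheme extends to an open subset $U\supset S^{\bas}$ of $S$ whose complement has codimension at least two. In particular, every polarized formal abelian scheme over $\widehat S$ with a level $N$ structure, where $N\geq3$ and $p\nmid N$, comes from an abelian scheme over such a $U$.
\end{enumerate}
\end{theorem}

If $J^{\ad}$ is anisotropic, then Theorem \ref{main}(1) is false (Proposition \ref{converse}). So when $G^{\ad}_{\Q_p}$ is $\Q_p$-simple, the basic locus is G3 if and only if \eqref{J} holds. We do not decide the case in which $J^{\ad}$ has both isotropic and anisotropic factors. Nor do we treat $p=2$ or groups which are ramified at $p$.

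We know of no earlier statement of Theorem \ref{main}, either as a result or as a conjecture. Its complex counterpart is the algebraicity of Siegel modular functions in genus at least two, which Andreotti and Grauert derived from pseudoconcavity \cite{AG}. Bruinier and Raum \cite{BR} prove an algebraicity theorem for formal Siegel modular forms along the boundary, where we complete along the basic locus. The union of the one-dimensional strata was studied by Oort \cite{Oort}, who proved that it is connected in the Siegel case; see \cite{vH} for connectedness results on basic loci of Hodge type. The Hasse invariants which we use, and the idea of gluing them according to the dimension of the strata and lifting their powers, are due to Boxer \cite{Boxer} and to Goldring and Koskivirta \cite{GK}. The support criterion in Lemma \ref{length-one} is familiar from the work of G\"ortz and He \cite{GH}.

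\subsection{Organization}
Section \ref{sec-models} states the results on compactifications, stratifications and uniformization that we use, and shows that the strata of dimension at most one are basic. In Section \ref{sec-key} we prove Proposition \ref{key}. Section \ref{sec-modp} treats the special fibre. Section \ref{sec-generic} treats the generic fibre and the integral model. The anisotropic case is in Section \ref{sec-converse}.

\section{Integral models and their basic loci}\label{sec-models}

\subsection{Setup and notations}
\begin{numberedparagraph}
We keep the notation of the introduction, and put $L=W[1/p]$, with Frobenius $\sigma$. We also write $G$ for the reductive model over $\Z_p$ with $G(\Z_p)=K_p$. The subgroup $K^p$ is neat and sufficiently small. The model $\sS$ of \cite{Kisin} is smooth over $W$ of relative dimension $d$. A symplectic embedding provides an abelian scheme over $\sS$, and $\omega$ is the determinant of its Hodge bundle.
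\end{numberedparagraph}

\begin{numberedparagraph}\label{cpt}
We use the following results of \cite{MP}. There are normal flat $W$-schemes $\sS^{\tor}$ and $\sS^{\mn}$, the first proper and the second projective, which contain $\sS$ as a fibrewise dense open subscheme. The identity of $\sS$ extends to a proper surjection
\[\pi:\sS^{\tor}\to\sS^{\mn}\]
with geometrically connected fibres, and $\pi^{-1}(\sS)=\sS$. The bundle $\omega$ extends to $\sS^{\tor}$, and a positive power of it is the pullback of an ample line bundle on $\sS^{\mn}$. We write $\omega^N$ for this bundle and its powers, it being understood that $N$ is sufficiently divisible.

Each connected component $\sS^+$ of $\sS$ has a geometrically connected generic fibre and a connected special fibre $S^+$ \cite[Corollary 4.1.11]{MP}. As $K^p$ varies, $G(\A_f^p)$ acts transitively on the connected components of the tower \cite[Lemma 2.2.5]{Kisin}.
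\end{numberedparagraph}

\subsection{Ekedahl--Oort strata}
\begin{numberedparagraph}\label{zips}
Let $\mathcal X$ be the stack over $k$ of $G$-zips of the type given by the Hodge cocharacter. It is a finite union of strata $\mathcal X_w$, indexed by certain elements $w$ of the Weyl group $W_0$ of $G$, with $0\leq\ell(w)\leq d$. The closure $\overline{\mathcal X}_w$ consists of $\mathcal X_w$ and strata of smaller length. There is a smooth morphism $\zeta:S\to\mathcal X$, and the Ekedahl--Oort stratum $S_w=\zeta^{-1}(\mathcal X_w)$ has pure dimension $\ell(w)$ \cite{Zhang}. We need two further facts.
\begin{enumerate}
\item The morphism $\zeta$ extends to the special fibre $S^{\tor}$ of $\sS^{\tor}$, and there $\omega$ is the pullback of a line bundle on $\mathcal X$, which we also call $\omega$. See \cite[Theorem 6.2.1]{GK} and also \cite{Andreatta}.
\item For each $w$ there are $N\geq1$ and $h_w\in H^0(\overline{\mathcal X}_w,\omega^N)$ whose non-vanishing locus is exactly $\mathcal X_w$. This is \cite[Theorem 3.2.3]{GK}. It applies for all $p$ because the Hodge character is quasi-constant \cite{GKqc}.
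\end{enumerate}
\end{numberedparagraph}

\begin{numberedparagraph}\label{dictionary}
For $x\in S(k)$, the Frobenius of the Dieudonn\'e module at $x$, together with its crystalline tensors, gives an element
\[b_x\in G(W)\upsilon(p)G(W),\]
well defined up to $\sigma$-conjugation by $G(W)$. Here $\upsilon$ is a minuscule cocharacter determined by the Shimura datum.

Fix a maximal torus and a Borel subgroup of $G$ over $\Z_p$, and let $\mathcal I\subset G(W)$ be the associated Iwahori subgroup. Since $\upsilon$ is minuscule, the double coset $W_0\upsilon(p)W_0$ of the extended affine Weyl group contains a unique element $\tau$ of length zero. Dots denote lifts to $G(L)$. Let $G_1\subset\mathcal I$ be the kernel of $G(W)\to G(k)$. By \cite[Theorem 1.1]{Viehmann} and \cite{Wortmann}, the strata can be indexed so that
\[x\in S_w\iff b_x\text{ is $\sigma$-conjugate under $G(W)$ to an element of }G_1\dot w\dot\tau G_1.\]

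The element $\dot\tau$ is basic, and $x\in S^{\bas}$ if and only if $b_x$ is $\sigma$-conjugate to $\dot\tau$ under $G(L)$. The group $J$ is the inner form of $G_{\Q_p}$ whose Frobenius on $G(L)$ is $\sigma'=\operatorname{Ad}(\dot\tau)\circ\sigma$.
\end{numberedparagraph}

\begin{lem}\label{length-one}
Assume \eqref{J}. If $\ell(w)\leq1$, then $S_w\subset S^{\bas}$.
\end{lem}
\begin{proof}
The automorphism $\sigma'$ preserves $\mathcal I$, so it permutes the nodes of the affine Dynkin diagram of $G_L$. If $w=1$, let $\Sigma=\varnothing$. Otherwise $w$ is a simple reflection, and we let $\Sigma$ be its $\sigma'$-orbit.

We claim that $\Sigma$ contains no connected component of the diagram. The components which belong to a given $\Q_p$-simple factor of $J^{\ad}$ are permuted transitively by $\sigma'$. So if $\Sigma$ contained one of them, $\sigma'$ would have a single orbit on the nodes of that factor. The $\Q_p$-rank of the factor is the number of orbits minus one \cite{Tits}, so this would contradict \eqref{J}.

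Hence $\Sigma$ generates a finite group, and defines a $\sigma'$-stable parahoric subgroup $P_\Sigma\supset\mathcal I$ of $G(L)$. Since $\dot\tau$ normalizes $\mathcal I$, we have
\[G_1\dot w\dot\tau G_1\subset\mathcal I\dot w\mathcal I\dot\tau\subset P_\Sigma\dot\tau.\]
By Lang's theorem, every element of $P_\Sigma$ has the form $g^{-1}\sigma'(g)$ with $g\in P_\Sigma$. Since $g^{-1}\sigma'(g)\dot\tau=g^{-1}\dot\tau\sigma(g)$, every element of $P_\Sigma\dot\tau$ is $\sigma$-conjugate to $\dot\tau$.
\end{proof}

\subsection{Uniformization of the basic locus}
\begin{numberedparagraph}\label{unif}
The basic locus is closed and non-empty \cite{KMPS}. By \cite[Theorem 3.3.2]{HP} and \cite{Kim} there is an isomorphism
\[\Theta:I(\Q)\backslash\big(\M\times G(\A_f^p)/K^p\big)\xrightarrow{\ \sim\ }\widehat{\sS},\]
compatible with change of $K^p$. The group $I$ consists of the tensor-preserving self-quasi-isogenies of a basic point. It satisfies $I_{\Q_p}=J$ and $I(\A_f^p)=G(\A_f^p)$, and the kernel of its similitude character is compact over $\R$.

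The irreducible components of $\M_{\mathrm{red}}$ are projective. Indeed, $\M$ is a closed formal subscheme of a Rapoport--Zink space for a general linear group, to which \cite[Proposition 2.32]{RZ} applies. We have
\[\M(k)=\{g\in G(L)/G(W):\ g^{-1}\dot\tau\sigma(g)\in G(W)\upsilon(p)G(W)\},\]
and $b_x=g^{-1}\dot\tau\sigma(g)$ for $x=\Theta(g,h)$. This identifies the perfection of $\M_{\mathrm{red}}$ with an affine Deligne--Lusztig variety \cite{Zhu}. In particular the Kottwitz map $\kappa:G(L)\to\pi_1(G)$ is constant on each connected component of $\M$. Finally, $J(\Q_p)$ acts transitively on $\pi_0(\M)$ \cite[Theorem 1.2]{CKV}.
\end{numberedparagraph}

\begin{lem}\label{minimal}
The basic locus $S^{\bas}$ is proper. Every connected component of $S^{\bas}$, and every connected component of $S$, meets the zero-dimensional Ekedahl--Oort stratum.
\end{lem}
\begin{proof}
Each of the finitely many irreducible components of $S^{\bas}$ is the image of an irreducible component of $\M_{\mathrm{red}}$. Hence $S^{\bas}$ is proper.

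By transitivity, every connected component of $\M$ contains a point $gG(W)$ with $g\in J(\Q_p)$. For such a point $g^{-1}\dot\tau\sigma(g)=\dot\tau$. By \ref{dictionary}, $\Theta(g,h)$ then lies in the stratum with $w=1$, for every $h$. This proves the assertion about the components of $S^{\bas}$. The basic loci form a non-empty $G(\A_f^p)$-stable subset of the tower. So by \ref{cpt} every component of $S$ contains a component of $S^{\bas}$.
\end{proof}

\section{Proof of the main theorem}

\subsection{A finite morphism to projective space}\label{sec-key}
\begin{numberedparagraph}\label{G3-def}
Let $\mathfrak X$ be a noetherian formal scheme. Sheafify the presheaf which sends an affine open subset to the total ring of fractions of its ring of functions. The ring of global sections of this sheaf is $\sK(\mathfrak X)$. A closed subset $Z$ of an integral variety $T$ over a field $F$ is \emph{G3} if the natural map $F(T)\to\sK(T_{/Z})$ is an isomorphism, where $T_{/Z}$ is the completion along $Z$.

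We use two theorems of Hironaka and Matsumura \cite[Theorems 3.3 and 2.7]{HM}, over an algebraically closed field. First, a connected closed subset of positive dimension in $\PP^n$ is G3. Second, let $\phi:T'\to T$ be a proper surjection of integral varieties, and let $Z'=\phi^{-1}(Z)$. Then $\sK(T'_{/Z'})$ is the total ring of fractions of $F(T')\otimes_{F(T)}\sK(T_{/Z})$.
\end{numberedparagraph}

\begin{lem}\label{line}
Let $F$ be algebraically closed, let $T$ be an integral variety over $F$, and let $\phi:T\to\PP^n_F$ be a finite surjection with $n\geq1$. Let $Z$ be the preimage of a line.
\begin{enumerate}
\item $Z$ is G3 in $T$, and is connected.
\item $Z$ meets every irreducible closed subset of codimension one in $T$.
\item Let $U\supset Z$ be a smooth open subset of $T$. A rational section of a vector bundle on $U$ which is regular at every closed point of $Z$ is regular on $U$.
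\end{enumerate}
\end{lem}
\begin{proof}
The two theorems in \ref{G3-def} give $\sK(T_{/Z})=F(T)$. This ring has no non-trivial idempotents, so $Z$ is connected. For (2), the image of such a subset is a hypersurface, which meets every line. For (3), the polar locus has pure codimension one in $U$. If it were non-empty, its closure would meet $Z$ by (2). Since $Z\subset U$, the polar locus itself would meet $Z$.
\end{proof}

\begin{numberedparagraph}
For $-1\leq j\leq d$, let $Y_j\subset S^{\tor}$ be the union of the $\zeta^{-1}(\mathcal X_w)$ with $\ell(w)\leq j$. This is a closed subset, $Y_d$ is all of $S^{\tor}$, and $Y_{-1}$ is empty. Put $Y_j^{\mn}=\pi(Y_j)$. We give these sets their reduced scheme structures. The next lemma is essentially contained in \cite{GK}; we include the argument.
\end{numberedparagraph}

\begin{lem}\label{hasse}
For $0\leq j\leq d$, we have $Y_j=\pi^{-1}(Y_j^{\mn})$ as sets. For some $N\geq1$ there is a section of $\omega^N$ on $Y_j^{\mn}$ whose zero set is $Y_{j-1}^{\mn}$.
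\end{lem}
\begin{proof}
We first construct a section on $Y_j$. Let $\ell(w)=j$. Then $Y_j$ is the union of the two reduced closed subschemes
\[A=\zeta^{-1}(\overline{\mathcal X}_w)_{\mathrm{red}},\qquad B=Y_j\setminus\zeta^{-1}(\mathcal X_w).\]
The pullback of $h_w$ to $A$ vanishes at every point of $A\cap B$, so a power of it vanishes on the scheme $A\cap B$. By the exact sequence
\[0\to\Oo_{Y_j}\to\Oo_A\oplus\Oo_B\to\Oo_{A\cap B},\]
this power glues with the zero section on $B$. We obtain a section on $Y_j$ with non-vanishing locus $\zeta^{-1}(\mathcal X_w)$. Raise these sections to a common degree and sum over all $w$ of length $j$. The result is a section $h_j$ on $Y_j$ with zero set $Y_{j-1}$.

Next we show by descending induction that $Y_j$ is a union of fibres of $\pi$. This is clear for $j=d$. Suppose that $Y_j$ contains the fibre over a $k$-point. The reduced fibre is connected and proper, and $\omega^N$ is trivial on it. So $h_j$ is constant on it, and the fibre either lies in $Y_{j-1}$ or is disjoint from it. This gives the assertion for $j-1$.

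Finally, let $Y_j\to Y'\to Y_j^{\mn}$ be the Stein factorization. By the projection formula, $h_j$ comes from $Y'$. The fibres of $Y_j\to Y_j^{\mn}$ are geometrically connected, so $Y'\to Y_j^{\mn}$ is a finite universal homeomorphism of reduced $k$-schemes. For large $m$, the $p^m$-th power of every local function on $Y'$ therefore comes from $Y_j^{\mn}$. Hence $h_j^{p^m}$ descends to $Y_j^{\mn}$, and its zero set there is $Y_{j-1}^{\mn}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Apply Serre vanishing to the ideal sheaf of $Y_j^{\mn}$ in the projective $W$-scheme $\sS^{\mn}$. It shows that a power of the section in Lemma \ref{hasse} lifts to a section
\[F_j\in H^0(\sS^{\mn},\omega^N).\]
After taking further powers we may assume that $N$ is independent of $j$. By descending induction on $j$, the common zero set of $F_{j+1},\dots,F_d$ in the special fibre $S^{\mn}$ is $Y_j^{\mn}$. In particular $F_0,\dots,F_d$ have no common zero in the special fibre. By properness they have no common zero at all, so they define a morphism
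\[\Phi=[F_0:\dots:F_d]:\sS^{\mn}\to\PP^d_W.\]
It is finite, because it is proper and $\Phi^*\Oo(1)$ is ample. The special fibre of $\Phi^{-1}(\Lambda_j)$ is $Y_j^{\mn}$ as a set. This proves the first assertion.

Now assume \eqref{J}. Let $S^+$ be a connected component of $S$, and let $T$ be its closure in $S^{\mn}$. Then $T$ is integral of dimension $d$, so $T\to\PP_k^d$ is a finite surjection. By Lemma \ref{line}(1), the curve $Z=T\cap Y_1^{\mn}$ is connected. By Lemma \ref{length-one},
\[Z\cap S=Z\cap S^{\bas}.\]
The left side is open in $Z$. The right side is closed in $Z$ and non-empty, by Lemma \ref{minimal}. Hence $Z\subset S^{\bas}$. Since $S$ is dense in $S^{\mn}$, the varieties $T$ cover $S^{\mn}$. Therefore $Y_1^{\mn}\subset S^{\bas}$.
\end{proof}

\begin{Coro}\label{connected}
Assume \eqref{J}. For each connected component $S^+$ of $S$, the set $S^+\cap S^{\bas}$ is non-empty and connected.
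\end{Coro}
\begin{proof}
It contains the connected curve $Z$ above. By Lemma \ref{minimal}, each of its connected components meets $Z$.
\end{proof}

\subsection{The special fibre}\label{sec-modp}
Here and in Section \ref{sec-generic} we assume \eqref{J}. We shall use the following consequence of faithful flatness: a rational function on a smooth variety is regular at a closed point $y$ if it lies in the completed local ring $\widehat{\Oo}_y$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $S^+\subset T$ and $Z$ be as in the proof of Proposition \ref{key}. The formal scheme $\widehat{S^+}$ is regular, so the ring of functions on a connected affine open subset is a domain. It is connected by Corollary \ref{connected}. Hence a non-zero meromorphic function is non-zero on every non-empty open subset, and $\sK(\widehat{S^+})$ is a field.

Since $Z\subset S^+\cap S^{\bas}$, the formal scheme $T_{/Z}$ is a further completion of $\widehat{S^+}$. Completion is flat, so it preserves non-zero-divisors. We therefore have ring homomorphisms
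\[k(S^+)\to\sK(\widehat{S^+})\to\sK(T_{/Z}).\]
The second is injective, because its source is a field. The composite is an isomorphism by Lemma \ref{line}(1). So the first map is an isomorphism.

Let $s$ be a section of $\E$ on $\widehat{S^+}$. Its coordinates in a basis of rational sections of $\E$ are meromorphic, hence rational. Thus $s$ is a rational section. It lies in $\E\otimes\widehat{\Oo}_y$ for every closed point $y\in Z$, so it is regular at these points. By Lemma \ref{line}(3) it is regular on $S^+$. The restriction map is injective, because $S^+$ is integral and meets $S^{\bas}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{further}]
(1) Let $j=\dim T$. Then $T\subset Y_j^{\mn}$, so $\Phi$ restricts to a finite morphism $T\to\Lambda_j$. It is surjective for dimension reasons. The preimage of the line $\Lambda_1$ is $T\cap Y_1^{\mn}$, which lies in $S^{\bas}$ by Proposition \ref{key}. Now apply Lemma \ref{line}(1).

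(2) We may work on one component $S^+$. Let $u:\widehat{S^+}\to Q$ be a morphism, with $Q$ locally closed in $\PP^m_k$. Renumber the coordinates so that $u^*x_0\neq0$. The quotients $u^*x_i/u^*x_0$ are meromorphic, hence rational. They define a rational map $u'$ from $S^+$ to the closure of $Q$.

Let $y$ be a closed point of $S^+\cap S^{\bas}$, and choose $j$ with $x_j(u(y))\neq0$. The rational functions $u^*x_i/u^*x_j$ lie in $\widehat{\Oo}_y$. Hence $u'$ is regular at $y$, and it induces $u$ near $y$. Let $U$ be the open set where $u'$ is regular and takes values in $Q$. It contains $S^+\cap S^{\bas}$, and hence $Z$. By Lemma \ref{line}(2), its complement has codimension at least two.

For the last assertion, take $Q$ to be the quasi-projective fine moduli scheme of abelian varieties with level $N$ structure and a polarization of the given degree.
\end{proof}

\subsection{The generic fibre and the integral model}\label{sec-generic}
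\begin{numberedparagraph}
Let $V$ be a connected component of $\Sh_{K'}(G,X)_C$. It is finite \'etale over $\sS^+_C$ for some connected component $\sS^+$ of $\sS$. Take the closure of $\sS^+_C$ in $\sS^{\mn}_C$, and let $\overline V$ be its normalization in the function field of $V$. Then $V$ is the preimage of $\sS^+_C$ in $\overline V$, and $\Phi$ induces a finite surjection $\overline V\to\PP^d_C$. Let $Z_V\subset\overline V$ be the preimage of $\Lambda_1$.
\end{numberedparagraph}

\begin{lem}\label{tube}
The projective curve $Z_V$ is contained in $V^{\bas}$, and $V^{\bas}$ is connected.
\end{lem}
\begin{proof}
The image in $\sS^{\mn}$ of a $C$-point of $Z_V$ extends to an $\Oo_C$-point, on which $F_2,\dots,F_d$ vanish. Its reduction lies in $Y_1^{\mn}\subset S^{\bas}$. Since $\sS$ is open in $\sS^{\mn}$, the $\Oo_C$-point factors through $\sS$. This proves the first assertion.

The formal scheme $\widehat{\sS^+}$ is regular and flat over $W$, and it is connected by Corollary \ref{connected}. By \cite[Theorem 7.4.1]{dJ}, the power-bounded functions on its rigid generic fibre are the functions on $\widehat{\sS^+}$. Idempotents are power-bounded, so the generic fibre is connected. It has an $L$-point because $\sS$ is smooth. Hence it remains connected over $C$ \cite[Section 3.2]{Conrad}.

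The space $V^{\bas}$ is finite \'etale over this connected space, so each connected component of $V^{\bas}$ maps onto it. Each component therefore contains a point lying over $\Lambda_1$, that is, a point of $Z_V$. As $Z_V$ is connected by Lemma \ref{line}(1), so is $V^{\bas}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $f$ be a meromorphic function on $V^{\bas}$. Since $V^{\bas}$ is smooth, the ideal of denominators of $f$ is invertible. So $f=s/t$, where $s$ and $t$ are sections of an analytic line bundle $\mathcal L$, and $t$ has non-zero germ at every point.

Let $Z_n$ be the $n$-th infinitesimal neighbourhood of $Z_V$ in $V$. It is a projective $C$-scheme, and its analytification is a closed subspace of $V^{\bas}$ by Lemma \ref{tube}. By rigid GAGA \cite{Koepf}, the restrictions of $(\mathcal L,s,t)$ to the $Z_n$ are algebraic, compatibly in $n$. We obtain a line bundle with two sections $\hat s,\hat t$ on the formal scheme $\overline V_{/Z_V}$.

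At a closed point $y\in Z_V$, the algebraic and analytic completed local rings agree, and they are domains. The image of $\hat t$ in each of them is non-zero. Hence $\hat t$ is locally a non-zero-divisor, and $\hat s/\hat t\in\sK(\overline V_{/Z_V})$. By Lemma \ref{line}(1), it is a rational function $f'$ on $V$.

Fix $y\in Z_V$, and write $f'=a/b$ with $a,b\in\Oo_{V,y}$. Then $bs-at$ vanishes in $\mathcal L\otimes\widehat{\Oo}_y$. So $f=f'$ near $y$. Since $V^{\bas}$ is smooth and connected, the identity theorem \cite[Section 2.1]{Conrad} gives $f=f'$ on $V^{\bas}$. Uniqueness is clear.

Finally, let $s$ be an analytic section of $\E$ on $V^{\bas}$. Its coordinates in a basis of rational sections are meromorphic, hence rational. The resulting rational section is regular at each closed point of $Z_V$. By Lemma \ref{line}(3), it is regular on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
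We work on one component $\sS^+$. The restriction map is injective, since $\sS^+$ is integral and meets $S^{\bas}$. Let $\hat s\in H^0(\widehat{\sS^+},\E)$. It gives an analytic section on the generic fibre of $\widehat{\sS^+}$. By part (2) with $K'=K$, its base change to $C$ is an element
\[s\in H^0(\sS_L^+,\E)\otimes_LC.\]

Write $s=\sum_{i\geq0}s_i\otimes c_i$, where $c_0=1$ and the $c_i$ are linearly independent over $L$. Choose a $W$-point of $\sS^+$ with basic reduction. The Taylor expansion of $s$ at the corresponding $L$-point comes from $\hat s$, so it has coefficients in $L$. Hence $s_i$ has zero Taylor expansion for $i>0$. It follows that $s=s_0$ is defined over $L$.

Let $m\geq0$ be minimal such that $p^ms$ extends to a section $s'$ on $\sS^+$. Then $s'$ restricts to $p^m\hat s$ on $\widehat{\sS^+}$, because the two agree on the generic fibre of this flat formal scheme. If $m>0$, then $s'$ vanishes on $\widehat{S^+}$, and therefore on the integral scheme $S^+$. So $s'$ is divisible by $p$, which contradicts the choice of $m$. Hence $m=0$.
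\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
The boundary $\sS^{\mn}\setminus\sS$ contains no irreducible component of the special fibre. By Lemma \ref{tube}, its generic fibre is disjoint from $\Phi^{-1}(\Lambda_1)$, so by Lemma \ref{line}(2) that generic fibre contains no divisor. Thus the boundary has codimension at least two. Since $\sS^{\mn}$ is normal, for sufficiently divisible $n$ we get
\[H^0(\sS^{\mn},\omega^n)=H^0(\sS,\omega^n)=H^0(\widehat{\sS},\omega^n),\]
the second equality being Theorem \ref{main}(3). By \ref{unif}, the last group is the space of $I(\Q)$-invariant sections in the statement. The corollary follows, because $\omega^N$ is ample and $\Proj$ is unchanged on passing to a Veronese subring.
\end{proof}

\subsection{The anisotropic case}\label{sec-converse}
We finish by showing that some hypothesis like \eqref{J} is needed, whatever the dimension of $S^{\bas}$.

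\begin{prop}\label{converse}
Suppose that $J^{\ad}$ is anisotropic. Then $k(S^+)\neq\sK(\widehat{S^+})$ for every connected component $S^+$ of $S$.
\end{prop}
\begin{proof}
The set $S^+\cap S^{\bas}$ is non-empty by Lemma \ref{minimal}. If it is disconnected, then $\sK(\widehat{S^+})$ is not a field and we are done. So assume that $\widehat{\sS^+}$ is the image of a single component $\M^0\times\{hK^p\}$. Let $\Gamma\subset I(\Q)$ be the stabilizer of this component.

Since $\kappa$ is constant on $\M^0$, the image of $\Gamma$ in $J(\Q_p)$ lies in the kernel of $\kappa$. This kernel is compact: the derived group of $J$ is anisotropic, and the kernel has bounded image in the abelianization. Away from $p$, the group $\Gamma$ lies in $hK^ph^{-1}$. So $\Gamma$ lies in a compact subgroup of $I(\A_f)$. Its similitude factors are then $\pm1$, so it is also bounded in $I(\R)$. Hence $\Gamma$ is finite, and it is trivial because $K^p$ is neat.

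Choose a normal open subgroup $K_1^p\subset K^p$ such that the components at level $K_pK_1^p$ lying over $\sS^+$ have degree greater than one over it. Such a subgroup exists, because the complex points of $\sS^+$ are the quotient of a Hermitian domain by a non-trivial congruence group acting freely. Let $\sS_1^+$ be the component which receives $\M^0\times\{hK_1^p\}$. By \ref{cpt}, its special fibre $S_1^+$ is connected, so $k(S_1^+)$ is a proper extension of $k(S^+)$.

Since $\Gamma$ is trivial, $\M^0$ maps isomorphically both onto $\widehat{\sS^+}$ and onto a connected component of $\widehat{\sS_1^+}$. Restriction to that component embeds $k(S_1^+)$ into $\sK(\widehat{S^+})$ over $k(S^+)$.
\end{proof}

\end{document}
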